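\documentclass{llncs}

\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newcommand{\vote}{\mathsf{vote}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\uf}{\mathsf{u}}
\newcommand{\um}{\mathsf{g}}

\begin{document}
\title{The Popular Roommates problem:\\ short lists and large gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Deciding whether a roommates instance with strict preferences has a popular matching is known to be NP-hard. We strengthen this result in two ways. First, the problem is NP-complete on planar graphs of maximum degree three, and on $n$-vertex graphs of maximum degree three it is NP-hard to tell whether some matching is popular or every matching loses an election by $\Omega(n)$ votes. Second, it is NP-hard to tell whether some matching has unpopularity factor at most $1+o(1)$ or every matching has unpopularity factor at least $(2-\varepsilon)\log_3 n$, even with complete preference lists. This raises the known inapproximability of the least unpopularity factor from $4/3-\varepsilon$ to $\Omega(\log n)$, and it matches the $O(\log n)$ algorithm of Huang and Kavitha up to a constant factor.
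\end{abstract}

\section{Introduction}
\label{intro}

A {\em roommates instance} is a graph $G=(V,E)$ on $n$ vertices in which every vertex has a strict ranking of its neighbors. A vertex would rather have any neighbor as a partner than stay unmatched. An edge {\em blocks} a matching $M$ if each of its endpoints prefers the other to its assignment in $M$, and $M$ is {\em stable} if no edge blocks it.

Every bipartite instance has a stable matching~\cite{GS62}. A general instance may have none, and Irving's algorithm~\cite{Irv85} decides in polynomial time whether it has one. The corresponding question for the weaker notion of {\em popularity} is NP-hard~\cite{Kav18,GMSZ21}. This paper asks how far that hardness goes. Does it persist when preference lists are very short? Does it persist if we are content with a matching that is only roughly popular?

\subsection{Popular and Near-Popular Matchings}

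For matchings $M$ and $N$, let $\phi(N,M)$ count the vertices that are better off in $N$ than in $M$, and put $\Delta(N,M)=\phi(N,M)-\phi(M,N)$. The following notion is due to G\"ardenfors~\cite{Gar75}.

\begin{definition}
A matching $M$ is {\em popular} if $\Delta(N,M)\le 0$ for all matchings $N$.
\end{definition}

There are two standard measures of how badly a matching fails to be popular. Both were introduced by McCutchen~\cite{McC08}.

\begin{definition}
The {\em unpopularity margin} of $M$ is $\um(M)=\max_N\Delta(N,M)$. The {\em unpopularity factor} $\uf(M)$ is the least $\lambda\ge0$ such that $\phi(N,M)\le\lambda\,\phi(M,N)$ for all matchings $N$. If there is no such $\lambda$, then $\uf(M)=\infty$.
\end{definition}

Popularity of $M$ is equivalent to $\um(M)=0$, and also to $\uf(M)\le1$. The main theorem of Kavitha~\cite{Kav18} therefore says that it is NP-hard to separate margin $0$ from margin at least $1$. Our first result extends this to linear margins and to lists of length three.

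\begin{theorem}
\label{main-thm}
Consider roommates instances of maximum degree three.
\begin{enumerate}
\item[(i)] Deciding whether such an instance has a popular matching is NP-complete, even if the graph is planar.
\item[(ii)] There is a constant $\gamma>0$ for which it is NP-hard to distinguish instances that have a popular matching from instances where every matching $M$ satisfies $\um(M)\ge\gamma n$.
\end{enumerate}
\end{theorem}

The degree bound is optimal unless $\mathrm{P}=\mathrm{NP}$, because the problem is easy for maximum degree two (Proposition~\ref{degree-two}). The order of the gap is optimal because $\um(M)\le n$ always holds.

For the unpopularity factor, Huang and Kavitha~\cite{HK13} gave a linear time algorithm that finds a matching with $\uf(M)=O(\log n)$ in any instance. They also proved that approximating the least unpopularity factor within $4/3-\varepsilon$ is NP-hard. Our second result closes the gap between these two bounds, up to a constant factor.

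\begin{theorem}
\label{second-thm}
For every $\varepsilon>0$ there is a $\delta>0$ for which it is NP-hard to distinguish the following two cases, even when $G$ is a complete graph:
\begin{enumerate}
\item[(a)] some matching $M$ has $\uf(M)\le 1+n^{-\delta}$;
\item[(b)] every matching $M$ has $\uf(M)\ge(2-\varepsilon)\log_3 n$.
\end{enumerate}
\end{theorem}

The value $\uf(M)$ of a given matching can be computed in polynomial time~\cite{RI18}. So, unless $\mathrm{P}=\mathrm{NP}$, the best approximation ratio achievable in polynomial time is $\Theta(\log n)$. Moreover, the promise of an almost popular matching does not help an efficient algorithm to beat the worst-case guarantee of~\cite{HK13} by more than a constant factor. Note that the positive instances of Theorem~\ref{main-thm} have a popular matching, whereas those of Theorem~\ref{second-thm} are only promised to have an almost popular one. We leave open whether $1+n^{-\delta}$ can be replaced by~$1$.

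\subsection{Background and Related work}

Bir\'o, Irving, and Manlove~\cite{BIM10} showed that the popularity of a given matching can be tested in polynomial time, so the popular roommates problem is in NP. Its hardness was proved independently by Kavitha~\cite{Kav18} (see also~\cite{FKPZ19}) and by Gupta, Misra, Saurabh, and Zehavi~\cite{GMSZ21}. The first of these reductions has a vertex adjacent to almost all others, and the second uses lists of length four or more. Cseh, Faenza, Kavitha, and Powers~\cite{CFKP} later found a shorter proof. Cseh and Kavitha~\cite{CK21} proved hardness for complete graphs of even order. To our knowledge, neither hardness for lists of length three nor a superconstant lower bound on approximating the unpopularity factor was known.

On the algorithmic side, the problem is tractable on graphs of bounded treewidth~\cite{FKPZ19} and on nearly complete graphs of odd order~\cite{CK21,BCKM21}. Kavitha~\cite{Kav19} gave a $2^{O(n)}$ time algorithm for general graphs, and its running time is now known to be $O^*(6.463^n)$~\cite{KWY26}.

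\medskip

\noindent{\bf Techniques.}
We bound unpopularity from above by dual certificates, following Kavitha, Mestre, and Nasre~\cite{KMN11}. The reduction for Theorem~\ref{main-thm} uses two known ideas. A triangle with cyclic preferences forces a blocking edge~\cite{Kav18,GMSZ21}, and the choice between two stable matchings of an even cycle opens or closes alternating paths~\cite{CFKP}. We combine them in gadgets of degree three, and we obtain the linear gap by comparing an arbitrary matching with a random one.

For Theorem~\ref{second-thm} we start from the recursive cyclic preferences that Huang and Kavitha~\cite{HK13} used to show that an unpopularity factor of $\Omega(\log n)$ can be unavoidable. We give the vertices of that instance partners outside it. Pareto optimality, which is known to encode hard constraints in one-sided markets~\cite{SS15}, forces the outside partners in use to form an independent set of a given graph, with at most one exception. We then show that the logarithmic lower bound survives when few vertices have outside partners. If instead the graph has a large independent set, then all of these vertices can be matched outside, and long paths make the resulting matching almost popular.

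\medskip

\noindent{\em Organization of the paper.} Section~\ref{prelims} sets up the certificates and states the hardness results we reduce from. Section~\ref{sec:hardness} describes the instance behind Theorem~\ref{main-thm}, and Section~\ref{sec:redn-proof} analyzes it. Theorem~\ref{second-thm} is proved in Section~\ref{sec:factor}.

\section{Preliminaries}
\label{prelims}

Fix a matching $M$ and a number $\lambda\ge1$. For an edge $(v,w)$, let $\vote_v(w)$ be $0$ if $(v,w)\in M$, be $1$ if $v$ prefers $w$ to its assignment in $M$, and be $-\lambda$ otherwise. In the last case we say that $v$ {\em rejects} the edge. Put
\[ \wt^\lambda_M(v,w)=\vote_v(w)+\vote_w(v). \]
An edge outside $M$ has weight $2$ if it blocks $M$, weight $1-\lambda$ if exactly one endpoint rejects it, and weight $-2\lambda$ if both do. We omit the superscript when $\lambda=1$. Adding up the votes of all vertices gives, for every matching $N$,
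\begin{equation}
\label{eq:votes}
\phi(N,M)-\lambda\,\phi(M,N)=\sum_{e\in N}\wt^\lambda_M(e)-\lambda\,|V(M)\setminus V(N)|,
\end{equation}
where $V(M)$ is the set of vertices matched in $M$.

The next lemma is the weak duality argument of~\cite{KMN11}, with the parameter $\lambda$ added. It does not need $G$ to be bipartite.

\begin{lemma}
\label{lem:witness}
Let $\alpha\in[-1,1]^V$ satisfy $\alpha_v=0$ for $v\notin V(M)$ and $\alpha_v+\alpha_w=0$ for $(v,w)\in M$. Suppose every edge $(v,w)$ is {\em covered}, meaning that $\alpha_v+\alpha_w\ge\wt^\lambda_M(v,w)$. Then $\uf(M)\le\lambda$.
\end{lemma}
\begin{proof}
Let $N$ be any matching. Its edges contribute at most $\sum_{v\in V(N)}\alpha_v$ to the right side of~(\ref{eq:votes}). A vertex $v\notin V(N)$ contributes $-\lambda\le\alpha_v$ if $v\in V(M)$, and $0=\alpha_v$ otherwise. The total is at most $\sum_{v\in V}\alpha_v=0$. \qed
\end{proof}

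An $M$-alternating path $\rho$ is {\em improving} if $M\oplus\rho$ is a matching and $\Delta(M\oplus\rho,M)\ge1$. Vertex-disjoint improving paths can be switched simultaneously, so any family of them has at most $\um(M)$ members.

We reduce from the following three problems.

\begin{theorem}[\cite{Lic82}]
\label{thm:planar}
Satisfiability is NP-hard for CNF formulas that have at most three literals per clause and a planar variable--clause incidence graph.
\end{theorem}

\begin{theorem}[\cite{Fei98}]
\label{thm:gapsat}
There is an $\varepsilon_0>0$ for which the following is NP-hard. Given a CNF formula with $m$ clauses, three literals per clause, and five occurrences per variable, distinguish the case that it is satisfiable from the case that every assignment falsifies at least $\varepsilon_0m$ clauses.
\end{theorem}

\begin{theorem}[\cite{Has99,Zuc07}]
\label{thm:indep}
For every $\eta\in(0,1/2)$, it is NP-hard to distinguish $h$-vertex graphs that have an independent set of size at least $h^{1-\eta}$ from those whose independent sets all have size at most $h^{\eta}$.
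\end{theorem}

\section{Hardness with preference lists of length three}
\label{sec:hardness}

Let $\psi$ be a CNF formula with $m$ clauses of three literals each. A clause may repeat a literal, and we count occurrences with multiplicity. We build an instance $G_\psi$ with one gadget per variable and one per clause.

Both kinds of gadget contain {\em rings}. A ring is an oriented even cycle in which each vertex ranks its successor first and prefers it to its predecessor. A ring has two perfect matchings. In each of them, every second vertex around the ring is matched to its successor, and we call these vertices {\em happy}. The others are matched to their predecessors. Each ring vertex is happy in exactly one of the two matchings.

\medskip

\noindent{\em Variable gadgets.}
A variable $X$ with $k_X\ge1$ occurrences gets a ring $v_0,v_1,\ldots,v_{2k_X+1}$ and a further vertex $z$, its {\em sink}. The neighbors of $z$ are $v_0$ and $v_1$. They both rank $z$ last, and $z$ prefers $v_0$ to $v_1$.

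For $1\le j\le k_X$, the {\em port} of the $j$-th occurrence of $X$ is $v_{2j}$ if this occurrence is positive and $v_{2j+1}$ if it is negative. A port has one neighbor in a clause gadget, and it ranks this neighbor between its successor and its predecessor.

The ring matching in which the even-indexed vertices are happy stands for $X=\mathsf{true}$, and the other one stands for $X=\mathsf{false}$. Thus a port is happy exactly when its literal is true.

\medskip

\noindent{\em Clause gadgets.}
Consider a clause $\ell_1\vee\ell_2\vee\ell_3$, and let $\pi_1,\pi_2,\pi_3$ be the ports of its three literal occurrences. Its gadget has 14 vertices: $f$, $f'$, and two {\em units} $\{p_i,q_i,a_i,b_i,c_i,d_i\}$ for $i=1,2$. Their preference lists are as follows.
\begin{align*}
 f&\colon\ f'\succ p_1 & f'&\colon\ p_1\succ f\\[2pt]
 p_1&\colon\ f\succ f'\succ q_1 & p_2&\colon\ c_1\succ q_2\\
 q_1&\colon\ p_1\succ a_1\succ b_1 & q_2&\colon\ p_2\succ a_2\succ b_2\\
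 a_1&\colon\ b_1\succ q_1\succ d_1 & a_2&\colon\ b_2\succ q_2\succ d_2\\
 b_1&\colon\ c_1\succ q_1\succ a_1 & b_2&\colon\ c_2\succ q_2\succ a_2\\
 c_1&\colon\ d_1\succ b_1\succ p_2 & c_2&\colon\ d_2\succ b_2\succ \pi_3\\
 d_1&\colon\ a_1\succ c_1\succ \pi_1 & d_2&\colon\ a_2\succ c_2\succ \pi_2
\end{align*}
The cycle $a_i,b_i,c_i,d_i$ is a ring. We say that it {\em points to $c_i$} when it is matched as $\{(a_i,b_i),(c_i,d_i)\}$, and that it {\em points to $d_i$} when it is matched as $\{(b_i,c_i),(d_i,a_i)\}$. The vertex pointed to is the happy one among $c_i,d_i$. The two rings together select a literal: $\ell_1$ if the first points to $d_1$, and otherwise $\ell_2$ or $\ell_3$ according to whether the second points to $d_2$ or to $c_2$.

\medskip

The graph $G_\psi$ has maximum degree three. It has $14m+\sum_X(2k_X+3)\le29m$ vertices. Section~\ref{sec:redn-proof} proves the following statement about it.

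\begin{theorem}
\label{thm:redn}
Suppose no variable occurs more than $k$ times in $\psi$.
\begin{enumerate}
\item[(1)] For every matching $M$ in $G_\psi$, some assignment falsifies at most $4k\cdot\um(M)$ clauses of $\psi$.
\item[(2)] If $\psi$ is satisfiable, then $G_\psi$ has a popular matching.
\end{enumerate}
\end{theorem}

\noindent{\em Proof of Theorem~\ref{main-thm}.}
By Theorem~\ref{thm:redn}, $G_\psi$ has a popular matching if and only if $\psi$ is satisfiable. For part~(i), take $\psi$ from Theorem~\ref{thm:planar}. Pad short clauses by repeating a literal, and draw the resulting parallel edges of the incidence graph side by side. Number the occurrences of each variable in their cyclic order in this drawing. The variable can then be replaced by its ring without creating crossings, with the sink placed inside the ring.

A clause gadget is outerplanar, since its blocks are a triangle, two 5-cycles with one chord each, and bridges. After a reflection if necessary, its three outgoing edges leave in the required cyclic order. Hence $G_\psi$ is planar. Membership in NP follows from~\cite{BIM10}.

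For part~(ii), take $\psi$ from Theorem~\ref{thm:gapsat}, so $k=5$. In the negative case, every matching $M$ has $\um(M)\ge\varepsilon_0m/20\ge\varepsilon_0n/580$. \qed

\medskip

Since $G_\psi$ has size $O(m)$, the Exponential Time Hypothesis also excludes a $2^{o(n)}$ time algorithm for maximum degree three, by the sparsification lemma~\cite{IPZ01}. For smaller degree the problem is easy.

\begin{proposition}
\label{degree-two}
The popular roommates problem can be solved in linear time on graphs of maximum degree two.
\end{proposition}
\begin{proof}
We may treat each component separately. Stable matchings are popular by Lemma~\ref{lem:witness} with $\alpha=0$, so paths and even cycles have popular matchings. Suppose an odd cycle has two vertices that rank each other first. Matching them to each other and adding a stable matching of the remaining path gives a stable matching.

In any other odd cycle, every vertex is the first choice of a neighbor. Every matching leaves some vertex $v$ unmatched, and matching $v$ to a neighbor that ranks it first gains two votes and loses at most one. So such a cycle has no popular matching. \qed
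\end{proof}

\section{Proof of Theorem~\ref{thm:redn}}
\label{sec:redn-proof}

Call a matching {\em canonical} if it consists of a perfect matching of every ring together with the edges $(f,f')$, $(p_1,q_1)$, $(p_2,q_2)$ of every clause gadget. It leaves exactly the sinks unmatched.

The {\em entry edges} are the edges $(q_i,a_i)$, $(q_i,b_i)$, and the edges between clause gadgets and ports. The {\em head} of such an edge is $a_i$, $b_i$, or the port, respectively. The following weights can be read off the preference lists.

\begin{lemma}
\label{lem:weights}
Let $S$ be a canonical matching.
\begin{enumerate}
\item[(1)] Every edge $(p_1,f')$ has $\wt_S$-weight $2$.
\item[(2)] An entry edge has weight $-2$ if its head is happy, and weight $0$ otherwise.
\item[(3)] All other edges have weight $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertex $p_1$ prefers $f'$ to $q_1$, and $f'$ prefers $p_1$ to $f$. This gives~(1). An entry edge is always rejected by the endpoint that is not its head. The head ranks the edge between its two ring edges, so it rejects the edge exactly when it is happy. This gives~(2).

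For~(3), edges of $S$ have weight $0$, and each remaining edge is rejected by exactly one endpoint. A ring edge outside $S$ is rejected by its happy endpoint, $(p_1,f)$ by $f$, $(c_1,p_2)$ by $c_1$, and an edge at a sink by its ring endpoint. \qed
\end{proof}

\subsection{From a matching to an assignment}

Let $M$ be any matching in $G_\psi$ and write $g=\um(M)$. A {\em defect} is either an entry edge that belongs to $M$ or a non-sink vertex that is unmatched in $M$.

\begin{lemma}
\label{lem:defects}
There are at most $3g$ defects.
\end{lemma}
\begin{proof}
Let $\beta$ be the number of clause gadgets with $(p_1,f')\in M$. In such a gadget $f$ is unmatched. The path $f$-$p_1$-$f'$ is then improving, since switching it helps $f$ and $p_1$ and hurts only $f'$. These paths are vertex-disjoint, so $\beta\le g$.

Choose a canonical matching $S$ uniformly at random. Each ring vertex is happy with probability $1/2$, so by Lemma~\ref{lem:weights} each entry edge has expected $\wt_S$-weight $-1$. Let $D$ be the number of defects. Apply~(\ref{eq:votes}) with $\lambda=1$, with $S$ in the role of $M$ and $M$ in the role of $N$. Taking expectations gives
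\[ \mathbb{E}[\Delta(M,S)]=2\beta-D. \]
We have $\Delta(M,S)=-\Delta(S,M)\ge-g$ for every $S$. Hence $D\le g+2\beta\le3g$. \qed
\end{proof}

A gadget is {\em intact} if none of its vertices is a defect or an endpoint of a defect.

\begin{lemma}
\label{lem:intact}
On an intact gadget, $M$ agrees with a canonical matching.
\end{lemma}
\begin{proof}
In an intact variable gadget, all ring vertices are matched within the gadget. Their number is even, so the sink is unmatched and the ring is perfectly matched.

In an intact clause gadget, every vertex is matched and no entry edge is used. This forces $(p_1,q_1),(p_2,q_2)\in M$. It follows that $(f,f')\in M$ and $(c_1,p_2)\notin M$, so both rings are perfectly matched. \qed
\end{proof}

Give each variable with an intact gadget the truth value encoded by its ring, and set the other variables arbitrarily. Call a clause {\em good} if its own gadget and the gadgets of all its variables are intact.

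\begin{lemma}
\label{lem:path}
For every good clause that this assignment falsifies, there is an improving path contained in the gadget of the clause and the gadget of one of its variables.
\end{lemma}
\begin{proof}
The path begins with $f$-$f'$-$p_1$-$q_1$. From $q_i$ it continues along $q_i$-$a_i$-$d_i$ if the ring of unit $i$ points to $d_i$, and along $q_i$-$b_i$-$a_i$-$d_i$-$c_i$ if the ring points to $c_i$. In both cases it enters the ring at an unhappy vertex and reaches the vertex pointed to through an edge of $M$. If that vertex is $c_1$, the path continues along $c_1$-$p_2$-$q_2$ and traverses the second unit by the same rule.

The path thus reaches one of $d_1,d_2,c_2$, and from there it moves to the adjacent port $v_j$, where $j\ge2$. The literal of this port is false, so $v_j$ is unhappy and is matched to $v_{j-1}$. The path follows $v_j,v_{j-1},v_{j-2},\ldots$ down to $v_1$ if $j$ is even, and down to $v_0$ if $j$ is odd. It arrives there through an edge of $M$ and ends with the edge to the unmatched sink.

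This is an alternating path, and all its entry edges have unhappy heads. By Lemmas~\ref{lem:weights} and~\ref{lem:intact}, its edge $(f',p_1)$ has weight $2$ and its other edges have weight $0$. Only $f$ becomes unmatched when the path is switched. By~(\ref{eq:votes}), the new matching wins by $2-1=1$ vote. \qed
\end{proof}

A defect can prevent at most $k$ clauses from being good. Indeed, either it lies within one clause gadget, or it touches exactly one variable gadget and affects only clauses containing that variable. By Lemma~\ref{lem:defects}, at most $3kg$ clauses are not good.

Now take one path from Lemma~\ref{lem:path} for each falsified good clause. At most $k$ of these paths enter any given variable gadget. Keeping one path for each variable gadget that is entered gives a vertex-disjoint family of improving paths, which has at most $g$ members. So at most $kg$ good clauses are falsified, and at most $4kg$ clauses are falsified in total. This proves part~(1) of Theorem~\ref{thm:redn}.

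\subsection{The converse}

Fix a satisfying assignment of $\psi$. Let $M$ be a canonical matching whose variable rings encode this assignment and whose clause rings select a true literal in each clause. The first unit of every clause gadget is called {\em active}. The second unit is called active if the first ring points to $c_1$.

\begin{lemma}
The matching $M$ is popular.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:witness} with $\lambda=1$. In every clause gadget put $\alpha_{f'}=1$ and $\alpha_f=-1$. In every active unit put $\alpha_{p_i}=1$ and $\alpha_{q_i}=-1$, give the happy ring vertices the value $-1$, and give the unhappy ones the value $1$. All other vertices get the value $0$. We check the edges against the weights in Lemma~\ref{lem:weights}.
\begin{itemize}
\item Edges of $M$, ring edges, edges at sinks, and the edges $(p_1,f)$ have weight $0$ and $\alpha$-sum $0$. The edges $(p_1,f')$ have weight $2$ and $\alpha$-sum $2$.
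\item In an active unit, the $\alpha$-sum of each of $(q_i,a_i)$ and $(q_i,b_i)$ equals its weight. In an inactive unit, the sum is $0$ and the weight is at most $0$.
\item The edge $(c_1,p_2)$ has weight $0$. Its $\alpha$-sum is $-1+1=0$ if the first ring points to $c_1$, and $1+0=1$ otherwise.
\item The edge to the port of the selected literal has $\alpha$-sum $-1$. That literal is true, so the port is happy and the weight is $-2$. The other two edges from the clause gadget to ports have $\alpha$-sum at least $0$ and weight at most $0$.
\end{itemize}
Every edge is covered, so $\uf(M)\le1$. \qed
\end{proof}

This proves part~(2) of Theorem~\ref{thm:redn}.

\section{The unpopularity factor}
\label{sec:factor}

Let $H$ be a graph with vertex set $\{1,\ldots,h\}$, and let $k,r\ge1$ be integers. Write $K=3^k$. We build a complete roommates instance $G=G(H,k,r)$ on the following vertices:
\begin{itemize}
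\item the set $T=\{0,1,2\}^k$, enumerated as $t_1,\ldots,t_K$;
\item a set $S=\{s_1,\ldots,s_K\}$;
\item for each vertex $w$ of $H$, a path $P^w=x^w_0,y^w_0,x^w_1,y^w_1,\ldots,x^w_{4r},y^w_{4r}$.
\end{itemize}
The number of vertices is $n=2K+h(8r+2)$, which is even. We call the vertices $x^w_0$ {\em terminals}, and we call $(x^w_{2r},y^w_{2r})$ the {\em middle edge} of $P^w$.

\medskip

\noindent{\em Preferences within $T$.}
Write $t[i]$ for the $i$-th coordinate of $t\in T$. The {\em distance} between distinct $t,t'\in T$ is the largest $i$ with $t[i]\ne t'[i]$. The vertex $t$ ranks the rest of $T$ by increasing distance. Among vertices at distance $i$, those with $t'[i]\equiv t[i]+1 \pmod 3$ come before those with $t'[i]\equiv t[i]+2\pmod 3$. Remaining ties are broken arbitrarily.

\medskip

\noindent{\em The full preference lists.}
The lists of the vertices in $T\cup S$ and of the path ends begin as follows.
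\begin{align*}
 t_i&\colon\ T\setminus\{t_i\}\text{ in the order above}\ \succ\ x^1_0\succ\cdots\succ x^h_0\\
 x^w_0&\colon\ y^w_0\ \succ\ \{x^{w'}_0: w'\text{ is adjacent to }w\text{ in }H\}\ \succ\ t_1\succ\cdots\succ t_K\\
 y^w_{4r}&\colon\ x^w_{4r}\ \succ\ s_1\succ\cdots\succ s_K\\
 s_i&\colon\ y^1_{4r}\succ\cdots\succ y^h_{4r}
\end{align*}
The order within the set in the second line is arbitrary. The list of an interior vertex of $P^w$ begins with its two neighbors on $P^w$, and the one in the direction of the middle edge comes first. In particular, the two endpoints of the middle edge rank each other first.

Call the pairs listed so far {\em primary} edges. Each of them is listed by both of its endpoints. Every vertex now appends all remaining vertices to its list. The only requirement is that a non-terminal vertex outside $T$ puts $T$ at the very end.

\begin{theorem}
\label{thm:factor}
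Let $a$ be the maximum size of an independent set in $H$.
\begin{enumerate}
\item[(1)] If $1\le j\le k$ and $3^{k-j}>2(a+1)$, then $\uf(M)\ge2j$ for every matching $M$ in $G$.
\item[(2)] If $a\ge K$, then $\uf(M)\le1+1/r$ for some matching $M$ in $G$.
\end{enumerate}
\end{theorem}

\subsection{Small independent sets force a large factor}

To prove part~(1), we may assume that $\uf(M)$ is finite. Then $M$ is {\em Pareto optimal}: no matching makes some vertex better off and none worse off. In particular, $M$ is perfect, because $G$ is complete and $n$ is even. Let $Z$ be the set of vertices of $T$ whose partners lie outside $T$.

\begin{lemma}
\label{lem:few}
We have $|Z|\le a+1$.
\end{lemma}
\begin{proof}
Let $t,t'\in Z$ be distinct, with partners $v,v'$. The edge $(t,t')$ blocks $M$. If $(v,v')$ also blocked $M$, then exchanging $(t,v),(t',v')$ for $(t,t'),(v,v')$ would contradict Pareto optimality.

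The edge $(v,v')$ does block $M$ if neither endpoint is a terminal. It also blocks $M$ if $v,v'$ are the terminals of adjacent vertices of $H$. Hence at most one partner of a vertex in $Z$ is a non-terminal, and the other partners correspond to an independent set of $H$. \qed
\end{proof}

For $0\le i\le k$, an {\em $i$-block} is a set of $3^i$ strings in $T$ obtained by fixing the coordinates $i+1,\ldots,k$. Each vertex of a block prefers all other vertices of that block to all vertices outside it. So we have the following property.
\begin{itemize}
\item[($*$)] If two vertices of a block are both matched outside that block, then the edge between them blocks $M$.
\end{itemize}
Let $F_i$ be the multigraph whose nodes are the $i$-blocks and whose edges are the edges of $M$ that join two different $i$-blocks. A block is {\em clean} if it is disjoint from $Z$. A clean $i$-block has odd size and all its vertices are matched within $T$, so its degree in $F_i$ is odd.

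\begin{lemma}
\label{lem:forest}
Each $F_i$ is a forest. In particular, it has no parallel edges.
\end{lemma}
\begin{proof}
Suppose $F_i$ has a cycle, possibly of length two. In each block on the cycle, the two incident cycle edges end in distinct vertices, and by~($*$) these vertices form a blocking edge. Replacing the edges of the cycle by these blocking edges helps every vertex involved and affects no other vertex. This contradicts Pareto optimality. \qed
\end{proof}

A {\em clean leaf} of $F_i$ is a clean $i$-block of degree one. Its {\em root} is its unique vertex that is matched outside it.

\begin{lemma}
\label{lem:descent}
Let $B$ be a clean leaf of $F_i$ with root $v$. Then $B$ contains a path with $2i$ edges that starts at $v$ and whose edges are, in order, alternately blocking edges and edges of $M$.
\end{lemma}
\begin{proof}
We use induction on $i$. For $i=0$ the path is the single vertex $v$. Let $i\ge1$, and split $B$ into the $(i-1)$-blocks $B_0,B_1,B_2$, where the strings of $B_b$ have $i$-th coordinate $v[i]+b$ modulo $3$. Thus $v\in B_0$.

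Every edge of $M$ that leaves $B_1$ ends in $B_0$ or $B_2$. By Lemma~\ref{lem:forest}, $B_1$ has degree at most two in $F_{i-1}$. This degree is odd, so $B_1$ is a clean leaf. Let $v'$ be its root and let $w$ be the partner of $v'$. We have $w\in B_0\cup B_2$, and $w\ne v$ because $v$ is matched outside $B$.

We claim that $(v,w)$ blocks $M$. The vertex $v$ prefers $w$ to its own partner, which lies outside $B$. If $w\in B_0$, then $w$ is closer to $v$ than to $v'$. If $w\in B_2$, then $v$ and $v'$ are both at distance $i$ from $w$, with $v[i]\equiv w[i]+1$ and $v'[i]\equiv w[i]+2$. In either case $w$ prefers $v$ to $v'$, which proves the claim.

The required path is $v$-$w$-$v'$, followed by the path in $B_1$ given by the induction hypothesis. It is simple because $v,w\notin B_1$. \qed
\end{proof}

\begin{lemma}
\label{lem:two-leaves}
If $3^{k-j}>2|Z|$, then some tree of $F_j$ contains two clean leaves.
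\end{lemma}
\begin{proof}
Suppose each tree has at most one clean leaf. Consider a tree in which exactly $b$ nodes are not clean. We show that it has at most $2b$ nodes.

If the tree is a single node, then this node has even degree, so $b=1$. Otherwise the tree has at most $b+1$ leaves, and therefore at most $b-1$ nodes of degree three or more. Each clean node has odd degree, so it is either a leaf or has degree at least three. The tree thus has at most $b+1+(b-1)=2b$ nodes.

At most $|Z|$ nodes of $F_j$ are not clean. Summing over all trees gives $3^{k-j}\le2|Z|$, a contradiction. \qed
\end{proof}

Under the hypothesis of part~(1), Lemmas~\ref{lem:few} and~\ref{lem:two-leaves} give two clean leaves $B,B'$ in the same tree of $F_j$. Take the edges of $M$ on the tree path from $B$ to $B'$. Inside each intermediate block, join their two endpoints by the blocking edge from~($*$). This gives an alternating path between the roots of $B$ and $B'$. Extend it at both ends by the paths from Lemma~\ref{lem:descent}.

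The result is a simple alternating path $\rho$ that begins and ends with edges of $M$. All its edges outside $M$ are blocking, and there are at least $2j$ of them. In $M\oplus\rho$, at least $4j$ vertices are better off and only the two ends of $\rho$ are worse off. Hence $\uf(M)\ge2j$, which proves part~(1) of Theorem~\ref{thm:factor}.

\subsection{The converse}

Let $w_1<\cdots<w_K$ form an independent set in $H$. We call these vertices and their paths {\em chosen}. Define a perfect matching $M$ as follows.
\begin{itemize}
\item For $w=w_i$, take $(t_i,x^w_0)$, $(y^w_{4r},s_i)$, and $(y^w_{l-1},x^w_l)$ for $1\le l\le4r$.
\item For unchosen $w$, take $(x^w_l,y^w_l)$ for $0\le l\le 4r$.
\end{itemize}

\begin{lemma}
We have $\uf(M)\le1+1/r$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:witness} with $\lambda=1+1/r$, omitting the superscript $w$ when a single path is under discussion. Put $\alpha=1$ on $T\cup S$. On an unchosen path, put $\alpha_{x_l}=1$ and $\alpha_{y_l}=-1$ for all $l$. On a chosen path, put
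\[
\alpha_{x_l}=\begin{cases}-1+l/r & \text{if } 0\le l\le2r,\\ -1+(l-2r-1)/r & \text{if } 2r<l\le4r,\end{cases}
\qquad
\alpha_{y_l}=\begin{cases}-\alpha_{x_{l+1}} & \text{if } l<4r,\\ -1 & \text{if } l=4r.\end{cases}
\]
All values lie in $[-1,1]$, and they sum to $0$ on every edge of $M$. An edge that is rejected by at least one endpoint has weight at most $1-\lambda=-1/r$. We now go through the edges outside $M$.
\begin{itemize}
\item {\em Non-primary edges.} Since $M$ is perfect and uses only primary edges, both endpoints reject such an edge. Its weight is $-2\lambda$ and its $\alpha$-sum is at least $-2$.
\item {\em Edges within $T$, and middle edges of chosen paths.} These have weight $2$ and $\alpha$-sum $2$.
\item {\em Other edges $(x_l,y_l)$ of a chosen path.} The $\alpha$-sum is $-1/r$. The edge is rejected by $y_l$ if $l<2r$ and by $x_l$ if $l>2r$.
\item {\em Edges $(y_{l-1},x_l)$ of an unchosen path.} The $\alpha$-sum is $0$. The edge is rejected by $x_l$ if $l\le2r$ and by $y_{l-1}$ if $l>2r$.
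\item {\em Primary edges between two terminals.} The chosen vertices are independent in $H$, so one endpoint lies on an unchosen path. That endpoint has value $1$ and is matched to its first choice. So the $\alpha$-sum is at least $0$ and the edge is rejected.
\item {\em Edges $(t_i,x^w_0)$ and $(s_i,y^w_{4r})$.} The $\alpha$-sum is at least $0$. If $w$ is unchosen, then the endpoint on $P^w$ has its first choice and rejects the edge. Otherwise $w=w_{i'}$ for some $i'\ne i$. The edge is then rejected by $t_i$ or $s_i$ if $i<i'$, and by its endpoint on $P^w$ if $i>i'$.
\end{itemize}
Every edge is covered, and the lemma follows. \qed
\end{proof}

This proves part~(2) of Theorem~\ref{thm:factor}.

\subsection{Proof of Theorem~\ref{second-thm}}

Assume $\varepsilon<1$ and fix a rational $\eta$ with $0<\eta\le\varepsilon/7$. Let $H$ be an instance of the problem in Theorem~\ref{thm:indep}. Graphs of bounded size can be handled by brute force, so we may assume that $h$ is large in terms of $\eta$. Set
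\[ k=\lfloor(1-\eta)\log_3h\rfloor,\qquad r=\lceil h^\eta\rceil,\qquad j=k-\lfloor\eta\log_3h\rfloor-3. \]
The instance $G(H,k,r)$ can be built in polynomial time, and it has $n\le h(8r+4)\le20h^{1+\eta}\le h^2$ vertices.

Suppose $a\ge h^{1-\eta}$. Then $a\ge K$, and Theorem~\ref{thm:factor}(2) gives a matching with
\[ \uf(M)\le1+h^{-\eta}\le1+n^{-\eta/2}. \]
This is case~(a), with $\delta=\eta/2$.

Suppose $a\le h^\eta$. Then $3^{k-j}>9h^\eta>2(a+1)$, and $j\ge(1-2\eta)\log_3h-4\ge1$. By Theorem~\ref{thm:factor}(1), every matching has
\[ \uf(M)\ge(2-4\eta)\log_3h-8. \]
On the other hand, $\log_3n\le(1+\eta)\log_3h+3$, and so
\[ (2-\varepsilon)\log_3n\le(2-7\eta)(1+\eta)\log_3h+6\le(2-5\eta)\log_3h+6. \]
For large $h$, the last expression is smaller than $(2-4\eta)\log_3h-8$. This is case~(b), and Theorem~\ref{second-thm} follows. \qed

\end{document}
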